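# Lorentzian tails and the central limit attractor of time averages in the HMF model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the limit distribution of time-averaged velocities for a class of magnetized quasi-stationary states of the Hamiltonian mean field (HMF) model. The results are proved for the exact $N$-body dynamics and for averaging times up to $N^{1/5}/\log N$. Time and ensemble distributions differ, and the standard Central Limit Theorem fails. The velocity sums of the trapped rotators converge, with no normalization, to an explicit law. For every state in the class and every sampling interval, this law has the tail of a $q$-Gaussian with $q=2$, but it is not a $q$-Gaussian. An exact Lorentzian emerges when the sums are also averaged over many trapped rotators.

## 1. INTRODUCTION

When a system loses memory quickly, a long sum of values sampled along one trajectory is expected to become Gaussian. Long-range interactions can delay this loss of memory for times that diverge with the size $N$. Pluchino and Rapisarda [1], continuing work with Tsallis [2], studied such sums numerically in the quasi-stationary states (QSS) of the HMF model. They found different probability density functions (pdfs) for time and ensemble averages, and fitted the former with a $q$-Gaussian with $q\simeq1.4$. They left open whether the attractor is exactly a $q$-Gaussian. Later work attributed the non-Gaussian shape to slow decorrelation [3] and described the $q$-Gaussian form as speculative [4]. To our knowledge the attractor has not been derived for any magnetized QSS.

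Here we derive it for a class of stable magnetized states, which includes non-Boltzmann states at the energy density $U=0.69$ of Ref. [1]. The closest rigorous results concern noninteracting rotations. Bountis, Veerman and Vivaldi [5] used a theorem of Kesten [6] to obtain a Lorentzian for a discontinuous observable of the integrable standard map. For smooth observables, the existence of a limit law follows from a coboundary argument given by Dolgopyat and Fayad [7]. We carry that argument over to the interacting system, and we compute the tail and the central singularity of the resulting law.

## 2. THE MODEL

The HMF model [8] consists of $N$ rotators with Hamiltonian

$$H=\sum_j\frac{p_j^2}{2}+\frac1{2N}\sum_{j,k}\left[1-\cos(\theta_j-\theta_k)\right].$$

With $M=N^{-1}\sum_j e^{\mathrm i\theta_j}$, the equations of motion and the conserved energy density are

$$\dot\theta_j=p_j,\qquad \dot p_j=\mathrm{Im}(Me^{-\mathrm i\theta_j}),\qquad U=\frac1N\sum_j\frac{p_j^2}2+\frac{1-|M|^2}{2}.\tag{1}$$

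We take the QSS to be a stable stationary state of the Vlasov equation [9]. Let $h_m=p^2/2-m\cos\theta$, fix $M_0>0$, and write $h=h_{M_0}$. The initial points $x_j=(\theta_j(0),p_j(0))$ are independent, with density $f_0=F(h)$.

Let $E_m(s)$ be the energy for which $\{h_m<E_m(s)\}$ has area $s$. Since $|h_m-h|\le|m-M_0|$, we also have $|E_m-E_{M_0}|\le|m-M_0|$. Define

$$D(m)=\int_0^\infty(E_m-E_{M_0})\,F(E_{M_0})\,ds,\qquad J(m)=\frac{m^2-M_0^2}2+D(m).$$

Up to a constant, $J$ is the reduced energy through which Lemou, Luz and Méhats [10] proved nonlinear Vlasov stability. Our assumptions are the following.

- **(A1)** $F\ge0$ is continuous on $[-M_0,\infty)$, $\int f_0=1$ and $\int f_0\cos\theta=M_0$.
- **(A2)** $F(E)e^{2\lambda E}$ is nonincreasing for some $\lambda>0$, and hence for all smaller $\lambda$.
- **(A3)** $J(m)\ge c_0(m-M_0)^2$ for $|m-M_0|\le d_0$, where $c_0>0$ and $0<d_0\le M_0/2$.

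These conditions can be met at every $U\in(0,3/4)$. Let $F$ be nonincreasing, continuous and piecewise $C^1$ on the real line, with exponentially decaying derivative. We claim that (A3) holds if

$$\kappa=\min_c\int|F'(h)|(\cos\theta-c)^2\,d\theta\,dp<1 .$$

Let $c$ be the minimizer, $d=m-M_0$ and $\Pi(E)=\int_E^\infty F$. Convexity gives $\Pi(E')\ge\Pi(E)-F(E)(E'-E)$. Taking $E=E_{M_0}(s)$, $E'=E_m(s)+cd$ and integrating over $s$, we obtain

$$D(m)+cd\ \ge\ \int\big[\Pi(h)-\Pi(h-d(\cos\theta-c))\big]=-d(M_0-c)-\tfrac12\kappa d^2+o(d^2).$$

Thus $J(m)\ge\frac12(1-\kappa)d^2+o(d^2)$, as claimed.

For $F\propto e^{-\beta E}$ with $\beta>2$, $\kappa$ is the slope of $m\mapsto I_1(\beta m)/I_0(\beta m)$ at its positive fixed point. Strict concavity of this function gives $\kappa<1$, and the energy of these states covers $(0,3/4)$. Now consider the Lynden-Bell profiles $F\propto(e^{\beta E}+\eta)^{-1}$ and the compactly supported profiles $F\propto(e^{-\beta E}-\eta)_+$, both of which satisfy (A2). For small $\eta>0$, the implicit function theorem gives a self-consistent $M_0$, continuous in $(\beta,\eta)$, with $\kappa<1$. By continuity, $\beta$ can be adjusted to give any prescribed energy in $(0,3/4)$, in particular $U=0.69$.

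We shall need the classical formulas for the pendulum $h$ [11]. Put $r^2=(E+M_0)/(2M_0)$, and let $K$ be the complete elliptic integral of the first kind. A *trapped* orbit ($E<M_0$) has frequency $\Omega(E)=\pi\sqrt{M_0}/(2K(r))$. In terms of its phase $\varphi$, which satisfies $\dot\varphi=\Omega$, the velocity is

$$p=\sum_{k\ \mathrm{odd}}c_k\cos k\varphi,\qquad c_k=\frac{4\Omega}{\cosh\big(k\,\Omega\,K(\sqrt{1-r^2})/\sqrt{M_0}\big)},\tag{2}$$

where $k=1,3,5,\dots$. An *untrapped* orbit ($E>M_0$) has mean velocity $\pm\omega(E)$, where $\omega=\pi\sqrt{M_0}\,r/K(1/r)$. One has $\Omega'<0$ and $\omega'>0$. The trapped fraction $a=\int_{h<M_0}f_0$ is positive by (A1) and (A2).

## 3. DISCUSSION OF ANALYTICAL RESULTS

Fix a sampling interval $\delta>0$ and consider

$$S_j=\sum_{i=1}^n\big(p_j(i\delta)-\langle p\rangle\big),\qquad j=1,\dots,N,\tag{3}$$

where $\langle p\rangle$ is the conserved momentum per rotator. The variables of Ref. [1] are $S_j/\sqrt n$. Their pdf was compared with the $q$-Gaussians, which are proportional to $[1-(1-q)y^2/y_0^2]_+^{1/(1-q)}$ with $q<3$. All of these have bounded densities. For $q>1$, their mass beyond $y$ decays as $y^{-(3-q)/(q-1)}$.

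Between two samplings a trapped rotator advances by the phase $\gamma=\delta\Omega$, which lies in $(0,\gamma_0)$ with $\gamma_0=\delta\sqrt{M_0}$. Since $d\theta\,dp=dE\,d\varphi/\Omega$, the trapped mass has density

$$\rho(\gamma)=\frac{2\pi F(E)}{\delta\,\Omega(E)|\Omega'(E)|}$$

in $\gamma$. Let $\gamma$ have density $\rho/a$, and let $u,v$ be uniform angles, all three independent. Define

$$Z=\sum_{k\ \mathrm{odd}}c_k(\gamma)\,\frac{\sin ku-\sin kv}{2\sin(k\gamma/2)}.\tag{4}$$

The series converges almost surely, because $c_k$ decays exponentially in $k$ and almost every $\gamma/2\pi$ is Diophantine.

**Theorem 1.** *Assume (A1)–(A3). Let $N\to\infty$ and $n\to\infty$ with $n\delta\le T:=N^{1/5}/\log N$. For every bounded continuous $\chi$, the following limits hold in probability.*

*(a) For any deterministic times $t_N\in[0,T]$,*
$$\frac1N\sum_j\chi(p_j(t_N))\to\int\chi(p)f_0\,d\theta\,dp .$$

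*(b) For the time averages,*
$$\frac1N\sum_j\chi(S_j/n)\to a\,\chi(0)+\int\chi(\omega)W(\omega)\,d\omega,\qquad W(\pm\omega(E))=\frac{2\pi F(E)}{\omega(E)\,\omega'(E)} .$$

*(c) For the unnormalized sums of the initially trapped rotators,*
$$\frac1N\sum_{j:\,h(x_j)<M_0}\chi(S_j)\to a\,\mathbb E\chi(Z).$$

The ensemble law (a) has a bounded density, while the time-average law (b) has an atom at zero. Part (c) resolves this atom on a scale $n$ times finer.

**Theorem 2.** *For every $\delta>0$,*

$$\mathbb P(|Z|>y)\sim\frac Ay\quad(y\to\infty),\qquad\quad \mathbb P(|Z|\le y)\ge c\,y\log\frac1y\quad(y\to0),\tag{5}$$

*with $c>0$ and $0<A<\infty$. The tail constant is*

$$A=\frac2a\sum_{\gamma_*}\rho(\gamma_*)\,\mathbb E|R_{\gamma_*}|,\qquad R_{\gamma_*}=\sum_{l\ \mathrm{odd}}c_{lk}(\gamma_*)\,\frac{\sin lku-\sin lkv}{lk}.\tag{6}$$

*The first sum runs over the resonances $\gamma_*=2\pi\ell/k\in(0,\gamma_0)$, with $k$ odd and $\ell$ coprime to $k$.*

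**Corollary.** *In the limit of Theorem 1:*

*(i) No centering and rescaling of the $S_j$, even if chosen from the data, makes their empirical law converge to a Gaussian or a $q$-Gaussian.*

*(ii) Group the initially trapped rotators, in order of index, into blocks of $L$. The empirical law of the block means of $S_j$ has a limit. As $L\to\infty$, this limit converges to the $q$-Gaussian with $q=2$,*
$$\frac{\Gamma}{\pi(\Gamma^2+y^2)},\qquad \Gamma=\frac{\pi A}2 .$$

The power law comes from resonances with the sampling. A rotator whose $\gamma$ lies at distance $\zeta$ from a resonance accumulates a sum of order $1/\zeta$. Since $\gamma$ is continuously distributed, a fraction of order $1/y$ of the rotators have sums larger than $y$.

We now prove these statements. Below, $C$ and $c$ denote positive constants independent of $N$ and $n$.

### 3.1 Stability of the $N$-body system

Write $M=me^{\mathrm i\alpha}$ with $m=|M|$, and set

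$$\vartheta_j=\theta_j-\alpha,\qquad B=\frac1N\sum_jp_je^{\mathrm i\vartheta_j},\qquad h_j(t)=h(\vartheta_j(t),p_j(t)).$$

In this rotating frame,

$$\dot\vartheta_j=p_j-\dot\alpha,\qquad \dot p_j=-m\sin\vartheta_j,\qquad m\dot\alpha=\mathrm{Re}\,B.\tag{7}$$

Let $\varepsilon=T^{3/2}N^{-1/2}(\log N)^{1/4}$, so that $\varepsilon T=(\log N)^{-9/4}\to0$.

**Proposition.** *With probability tending to one, for all $t\le T$,*

$$|m-M_0|+|B|\le C\varepsilon,\qquad \frac1N\sum_j|h_j(t)-h(x_j)|\le C\varepsilon.\tag{8}$$

Caglioti and Rousset [12] reached times of order $N^{1/8}$ for a class of stable states. Our argument combines the rearrangement idea of Ref. [10] with an exponential work inequality in the spirit of Jarzynski [13].

*Proof.* By (A2), $f_0$ has Gaussian tails in $p$. Since also $\varepsilon\sqrt N\to\infty$, with probability tending to one

$$|M(0)-M_0|,\ |B(0)|,\ |\langle p\rangle|\le\varepsilon,\qquad \max_j|p_j(0)|\le C_0\sqrt{\log N},\qquad U\le C.\tag{9}$$

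Assume (9), and put $V=C_0\sqrt{\log N}+6$. Let $[0,t_*]\subset[0,T]$ be the largest interval on which $\max_j|p_j|\le V$, $|m-M_0|\le d_0$ and $|B|\le1$.

*Step 1: an inequality for a fixed map.* Choose $\lambda\le\min(1,c_0/4)$ in (A2). Let $\Psi$ be an area-preserving bijection of the cylinder. Fix a number $m$ with $d=m-M_0$ satisfying $|d|\le d_0$, and put $w=h_m\circ\Psi-h$.

The function $F(h)e^{2\lambda h}$ is nonincreasing in $h$. The decreasing rearrangement of $e^{-2\lambda h_m\circ\Psi}$ is $e^{-2\lambda E_m(s)}$. The Hardy–Littlewood inequality $\int fg\le\int f^*g^*$ therefore gives

$$\int f_0\,e^{-2\lambda w}\le\int_0^\infty F(E_{M_0})\,e^{-2\lambda(E_m-E_{M_0})}ds\le1-2\lambda D(m)+4\lambda^2d^2,$$

where we used $e^{-x}\le1-x+x^2$ for $|x|\le1$.

Let $\psi(w)=\log\cosh\lambda w-\lambda w$. Then $e^{\psi(w)}=(1+e^{-2\lambda w})/2$, so $\int f_0e^{\psi(w)}\le\exp(-\lambda D+2\lambda^2d^2)$. By independence and Markov's inequality,

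$$\frac1N\sum_j\psi(w(x_j))+\lambda D(m)-2\lambda^2d^2\le\frac\Lambda N\tag{10}$$

with probability at least $1-e^{-\Lambda}$, for any $\Lambda>0$.

*Step 2: a finite family of maps.* The true flow depends on the initial data, so we approximate it by members of a deterministic family.

For $t_0\le t_*$, the $N$-body solution extends analytically to the complex disc $|t-t_0|\le1/(4V)$, with $|\theta_j(t)-\theta_j(t_0)|\le1$. Indeed, while this bound holds the forces have modulus at most $\cosh2<4$. The displacement is then at most $1/4+1/(8V^2)<1$.

In this disc $|M|\le3$, so the Taylor coefficients of $M$ in the variable $4V(t-t_0)$ are bounded by $3$. Divide $[0,T]$ into intervals of length $1/(8V)$. On each interval starting no later than $t_*$, truncate the series at degree $\nu=\lceil3T\rceil$ and round the coefficients to $2^{-\nu}(\mathbb Z+\mathrm i\mathbb Z)$. On later intervals use zero. The resulting piecewise polynomial $\widetilde M$ satisfies $|M-\widetilde M|\le5\cdot2^{-\nu}$ on $[0,t_*]$. It belongs to a deterministic family with at most $\exp(CVT^3)$ members.

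Let $\Phi_t$ be the area-preserving flow of $\ddot\theta=\mathrm{Im}(\widetilde Me^{-\mathrm i\theta})$. Since $|M|\le1$ for real times, Gronwall's inequality gives, for all $j$, all $t\le t_*$ and large $N$,

$$|\Phi_t(x_j)-(\theta_j(t),p_j(t))|\le5\cdot2^{-\nu}e^T\le N^{-2}.$$

Let $\Psi$ be $\Phi_t$, followed by the rotation $\theta\mapsto\theta-\alpha$ and then by the shear $p\mapsto p-\mathrm{Re}(\bar be^{\mathrm i\theta})$. Let $t,\alpha,m,b$ range over grids of mesh $N^{-2}$, with $t\le T$, $|m-M_0|\le d_0$ and $|b|\le1$. The total number of choices is still at most $\exp(CVT^3)$. Take $\Lambda$ to be a large multiple of $VT^3$, so that $\Lambda/N\le C\varepsilon^2$. With probability tending to one, (10) then holds for all choices simultaneously.

For $t\le t_*$, choose grid values next to the true $t,\alpha,m$ and to $b=B$, rounding $t$ downward. Up to an error $O(V^2N^{-2})$, the number $w(x_j)$ equals

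$$w_j=\tfrac12\big(p_j-\mathrm{Re}(\bar Be^{\mathrm i\vartheta_j})\big)^2-m\cos\vartheta_j-h(x_j).$$

Since $\psi$ and $D$ are Lipschitz, (10) holds for these $w_j$ and the true $m$, with right side $C\varepsilon^2$.

*Step 3: energy conservation.* By (1),

$$\frac1N\sum_j\frac{p_j^2}2=U-\frac12+\frac{m^2}2,\qquad \frac1N\sum_jh(x_j)=U-\frac12-\frac{M_0^2}2+\frac{|M(0)-M_0|^2}2 .$$

Expanding the square in $w_j$, we find

$$\frac1N\sum_jw_j\le-\frac{|B|^2}2-\frac{m^2-M_0^2}2 .$$

Substitution in (10) gives

$$\frac1N\sum_j\log\cosh\lambda w_j+\frac\lambda2|B|^2+\lambda J(m)-2\lambda^2d^2\le C\varepsilon^2 .$$

By (A3), $\lambda J(m)-2\lambda^2d^2\ge\lambda c_0d^2/2$. This proves the first bound in (8) on $[0,t_*]$. Convexity of $\log\cosh$ also gives $N^{-1}\sum_j|w_j|\le C\varepsilon$. Moreover,

$$|w_j-h_j(t)+h(x_j)|\le C\varepsilon(1+|p_j|),$$

and $N^{-1}\sum_j|p_j|$ is bounded by energy conservation. The second bound follows.

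*Step 4: continuation.* From (7),

$$\dot h_j=\big[(M_0-m)p_j-M_0\dot\alpha\big]\sin\vartheta_j=O\big(\varepsilon(1+|p_j|)\big).\tag{11}$$

Hence $\sqrt{h_j+2}$ changes by at most $C\varepsilon T\to0$, and $|p_j(t)|\le|p_j(0)|+5$. None of the three constraints defining $t_*$ is saturated, so $t_*=T$. ∎

### 3.2 Proof of Theorem 1

Let $p_j^0(t)$ be the velocity of the pendulum started at $x_j$, and put $S_j^0=\sum_{i=1}^np_j^0(i\delta)$. We first compare $S_j$ with $S_j^0$. Adding the velocity errors term by term would lose a factor $n$, so we make the sum telescope before estimating it.

In the trapped region and in each of the two untrapped regions, use energy and phase as coordinates. In the untrapped regions set $\Omega=\omega$. Write $p=P(E,\varphi)$, and let $\bar P(E)$ be its phase average, equal to $0$ or $\pm\omega(E)$.

The function $P$ is analytic, and $\gamma/2\pi=\delta\Omega(E)/2\pi$ is Diophantine for almost every $E$. For such $E$, Fourier series give an analytic function $g=g_E$ with

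$$P(E,\varphi)-\bar P(E)=g(\varphi+\gamma)-g(\varphi).\tag{12}$$

If $\varphi^0$ is the initial phase, it follows that

$$S^0=n\bar P+g(\varphi^0+(n+1)\gamma)-g(\varphi^0+\gamma).\tag{13}$$

Fix a set $\mathcal G$ of initial points, of $f_0$-measure as close to one as desired, with two properties. On $\mathcal G$, the energy lies in a compact subset of $(-M_0,M_0)\cup(M_0,\infty)$, and $\sup|g_E'|$ is bounded. Constants may now depend on $\mathcal G$.

Work on the event where (8) and (9) hold. Write $E_j=h(x_j)$ and define

$$\Delta_j=\varepsilon T+\int_0^T|h_j(t)-E_j|\,dt .$$

By (8), $N^{-1}\sum_j\Delta_j\le C\varepsilon T\to0$.

Let $x_j\in\mathcal G$. By (11), $|\dot h_j|\le C\varepsilon$, so the rotator stays in a slightly larger compact set of energies. There the system (7) differs from the pendulum by $O(\varepsilon)$, and $\alpha(0)=O(\varepsilon)$. The phase $\varphi_j(t)$ of $(\vartheta_j,p_j)$ therefore satisfies

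$$\varphi_j(0)=\varphi_j^0+O(\varepsilon),\qquad \dot\varphi_j=\Omega(E_j)+O\big(\varepsilon+|h_j-E_j|\big).$$

Consequently $\varphi_j(t)=\varphi_j^0+\Omega(E_j)t+O(\Delta_j)$ and $p_j(t)=p_j^0(t)+O(\Delta_j)$ for $t\le T$. Writing $\phi_i=\varphi_j(i\delta)$ and $\gamma=\delta\Omega(E_j)$, we also obtain

$$\sum_{i=1}^{n-1}|\phi_{i+1}-\phi_i-\gamma|+\sum_{i=1}^n|h_j(i\delta)-E_j|\le C\Delta_j .$$

For the second sum, we compared each term with the integral over the preceding interval and used $|\dot h_j|\le C\varepsilon$.

Now apply (12) at the fixed energy $E_j$:

$$\sum_{i=1}^np_j(i\delta)=n\bar P+g(\phi_n+\gamma)-g(\phi_1)+\sum_{i=1}^{n-1}\big[g(\phi_i+\gamma)-g(\phi_{i+1})\big]+O(\Delta_j).$$

The last sum is $O(\Delta_j)$, and $n\langle p\rangle=O(\varepsilon T)$. Comparison with (13) gives

$$S_j=S_j^0+O(\Delta_j).$$

By Markov's inequality and the freedom in choosing $\mathcal G$, we may replace $p_j$ and $S_j$ by $p_j^0$ and $S_j^0$ in Theorem 1. Here it suffices to use bounded Lipschitz functions $\chi$. The pendulum variables are independent and identically distributed, so their empirical averages differ from their expectations by $O(N^{-1/2})$ in probability. It remains to compute the limits of those expectations.

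Part (a) follows because the pendulum flow preserves $f_0$. For (b), equation (13) gives $S^0/n\to\bar P$ almost surely. Each untrapped branch carries the measure $2\pi F(E)\,dE/\omega(E)$, which yields $W$.

For (c) we argue as in Ref. [7]. By (2), for trapped orbits

$$g(\varphi)=\sum_{k\ \mathrm{odd}}c_k\frac{\sin(k\varphi-k\gamma/2)}{2\sin(k\gamma/2)} .$$

Put $u_n=\varphi^0+(n+1)\gamma$ and $v_0=\varphi^0+\gamma$. Since $\gamma$ has a density, the Riemann–Lebesgue lemma shows that $(\gamma,u_n,v_0)$ converges in law to $(\gamma,u,v)$. The laws of $(\gamma,u_n)$ and $(\gamma,v_0)$ do not depend on $n$. By Lusin's theorem, we may thus replace $g$ by a continuous function of $(\gamma,\varphi)$, outside an event whose probability is small uniformly in $n$. Hence $S^0$ converges in law to $g(u)-g(v)$. Shifting both angles by $\gamma/2$ gives (4). ∎

### 3.3 Proof of Theorem 2 and of the Corollary

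Near the separatrix, $|\Omega'|\asymp\Omega^2/(1-r^2)$ and $1-r^2\sim16\exp(-\pi\sqrt{M_0}/\Omega)$. At the bottom of the well, $\Omega'\ne0$. Thus $\rho$ is continuous on $(0,\gamma_0]$ and vanishes faster than any power of $\gamma$ at zero. Using also $K\ge\pi/2$ in (2), we have

$$\rho(\gamma)\le C\gamma^4,\qquad 0<c_k(\gamma)\le C\gamma e^{-ck\gamma}\qquad(0<\gamma<\gamma_0).\tag{14}$$

Each $c_k$ tends to zero at both ends of this interval.

*High harmonics.* Let $Z_k$ be the $k$th term of (4), so that $|Z_k|\le c_k/|\sin(k\gamma/2)|$. On the interval $|k\gamma-2\pi\ell|\le\pi$ we have $|\sin(k\gamma/2)|\ge|k\gamma-2\pi\ell|/\pi$. The part of this interval where $c_k>y|\sin(k\gamma/2)|$ has length at most $2\pi\sup c_k/(ky)$. On the same interval, (14) gives

$$\sup\rho\cdot\sup c_k\le C\,\big((\ell+1)/k\big)^5e^{-c\ell}.$$

Summing over $\ell\ge0$, we obtain

$$\mathbb P\big(|Z_k|>y\ \big|\ u,v\big)\le\frac{C}{k^6y}.\tag{15}$$

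Since $\sum k^{-2}<2$, a union bound gives

$$\mathbb P\Big(\Big|\sum_{k>k_0}Z_k\Big|>y\Big)\le\sum_{k>k_0}\mathbb P\Big(|Z_k|>\frac y{2k^2}\Big)\le\frac C{k_0^3\,y}.\tag{16}$$

*Low harmonics.* Fix $u,v$ and let $Y=\sum_{k\le k_0}Z_k$. As a function of $\gamma$, it is bounded away from finitely many points. At a resonance $\gamma_*=2\pi\ell/k$ in lowest terms, the singular harmonics are the odd multiples $lk$. For these,

$$2\sin(lk\gamma/2)\sim(-1)^\ell\,lk\,(\gamma-\gamma_*).$$

Therefore $(\gamma-\gamma_*)Y\to(-1)^\ell R^{k_0}_{\gamma_*}$, where $R^{k_0}_{\gamma_*}$ is the series in (6) restricted to $lk\le k_0$. Near $\gamma_*$, the set $\{|Y|>y\}$ thus has length $(2|R^{k_0}_{\gamma_*}|+o(1))/y$. The endpoints $0$ and $\gamma_0$ contribute $o(1/y)$, because the coefficients $c_k$ vanish there.

By (15), dominated convergence applies to the average over $u,v$. It gives

$$y\,\mathbb P(|Y|>y)\to A_{k_0}:=\frac2a\sum_{\gamma_*}\rho(\gamma_*)\,\mathbb E|R^{k_0}_{\gamma_*}| .$$

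By (14),

$$\sum_{k}\sum_{\ell}\rho(2\pi\ell/k)\,\frac{c_k(2\pi\ell/k)}{k}\le C\sum_kk^{-6}<\infty,$$

so $A_{k_0}\to A<\infty$ as $k_0\to\infty$. For $0<\zeta<1$, (16) now yields

$$\frac{A_{k_0}}{1+\zeta}-\frac C{k_0^3\zeta}\le\liminf_{y\to\infty}y\,\mathbb P(|Z|>y)\le\limsup_{y\to\infty}y\,\mathbb P(|Z|>y)\le\frac{A_{k_0}}{1-\zeta}+\frac C{k_0^3\zeta}.$$

Letting $k_0\to\infty$ and then $\zeta\to0$ proves the tail formula. The resonances are dense, $\rho>0$ just below $\gamma_0$, and no $R_{\gamma_*}$ vanishes identically. Hence $A>0$.

*The center.* There is a $G\ge1$ such that $\sup|g''|\le G$ for a set of $\gamma$ of positive probability. For such $\gamma$, let $\varphi_*$ be a maximum point of $g$. Then $|g'(\varphi)|\le G|\varphi-\varphi_*|$.

Suppose that $s=|u-\varphi_*|\in[\sqrt y,1]$ and $|v-u|\le y/(2Gs)$. Then $|v-u|\le s$, so $|g(u)-g(v)|\le y$. The set of such pairs $(u,v)$ has area

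$$2\int_{\sqrt y}^1\frac{y}{Gs}\,ds=\frac yG\log\frac1y .$$

This proves the second statement in (5). ∎

*Proof of the Corollary.* For (i), suppose that after centering and division by $\sigma_N>0$ the empirical law converges in probability to a law with bounded density. Pass to a subsequence along which this convergence and the weak convergence in Theorem 1(c) hold almost surely. For a fixed realization, pass to a further subsequence with $\sigma_N\to\sigma\in[0,\infty]$.

Because the limit density is bounded, the fraction of rotators with $|S_j|\le y\sigma_N$ is asymptotically at most $Cy$. If $\sigma=\infty$, this fraction is asymptotically at least $a$ for every $y>0$, a contradiction. If $0<\sigma<\infty$, the bound contradicts the second statement in (5). If $\sigma=0$, all but a vanishing fraction of the $S_j$ lie in an interval whose length tends to zero. This contradicts Theorem 1(c), since $Z$ is not constant.

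For (ii), condition on which rotators are initially trapped. Their initial points remain independent, so the proof of Theorem 1(c) applies to blocks. The limit is the law of the mean of $L$ independent copies of $Z$. The variable $Z$ is symmetric, and (5) gives

$$\mathbb Ee^{\mathrm i\xi Z}=1-\frac{\pi A}2|\xi|+o(|\xi|).$$

The characteristic function of the mean therefore tends to $e^{-\Gamma|\xi|}$. ∎

The tail persists for sparse sampling, such as that used in Ref. [1]. For $k=1$, $R_{\gamma_*}=\Omega\,[\theta(u)-\theta(v)]$, where $\theta(\varphi)$ is the angle along the orbit. The terms with $k=1$ in (6) form a Riemann sum in $\Omega$, and hence

$$\liminf_{\delta\to\infty}A\ \ge\ \frac1\pi\,\mathbb E\big[\Omega\,|\theta(u)-\theta(v)|\big]>0 .$$

## 4. CONCLUSIONS

For the magnetized QSS satisfying (A1)–(A3), and for averaging times up to $N^{1/5}/\log N$, we have proved that (i) the time and ensemble distributions of the velocities differ, (ii) the standard Central Limit Theorem fails under every normalization, and (iii) the attractor of the trapped rotators is the explicit law (4). Its tail corresponds to $q=2$, whatever the profile and the sampling interval, and this holds even for profiles with bounded velocities. Its central singularity rules out every $q$-Gaussian. An exact $q$-Gaussian, the Lorentzian, appears after a further average over trapped rotators.

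The Boltzmann profile belongs to the class considered. In this time range, power-law tails and inequivalent averages are therefore not by themselves evidence of non-Boltzmann statistics. The result also bears on the suggestion in Ref. [5] that the Lorentzian may be common to integrable systems: for the pendulum velocity the Lorentzian tail is present, but the full law is different.

The simulations of Ref. [1] start from a fully magnetized water bag and run for times longer than $N$. Our theorems cover neither that violent relaxation nor those times, so they do not decide whether $q\simeq1.4$ describes that regime. We also do not claim that the exponent $1/5$ is optimal.
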